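\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title[Genus $0$ fibers of braids with a fixed strand]
{A short proof of the Hirose--Kin theorem on braids with small normalized entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b$ be a pseudo-Anosov braid with a fixed strand. Hirose and Kin showed that the fibered cone of $b$ contains a $2$-dimensional subcone all of whose fibers have genus $0$, and they expressed the monodromies in terms of a rotation and finitely many maps of bounded support. We give a short proof. The braid is drawn in a thickened torus as a torus link with a staircase of braid boxes. One isotopy of the staircase and one linear change of coordinates then display the fiber and the monodromy of any primitive class in the subcone, with a closed formula for the exponent of the rotation.
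\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be an orientable surface of finite type, and let $\phi$ be a pseudo-Anosov mapping class on $\Sigma$ with dilatation $\lambda(\phi)$. Its \emph{normalized entropy} is
\[
\Ent(\phi)=|\chi(\Sigma)|\log\lambda(\phi).
\]
Farb, Leininger and Margalit \cite{FLM11} proved that pseudo-Anosov maps of bounded normalized entropy have only finitely many mapping tori, once their singularities are removed. One would therefore like to write down the monodromies of the different fibrations of a given $3$-manifold. This note concerns the manifolds that come from braids.

Let $B_n$ denote the $n$-strand braid group. For $b\in B_n$, let $M_b$ be the exterior in $S^3$ of the closure of $b$ together with its axis. It fibers over the circle. The fiber $F_b$ is a sphere with $n+1$ holes, and the monodromy is the mapping class of $b$. When this class is pseudo-Anosov, we call $b$ pseudo-Anosov and write $\Ent(b)$ for its normalized entropy. We say that $b$ \emph{has a fixed strand} if its permutation has a fixed point. A sequence $\{z_p\}$ of pseudo-Anosov braids has \emph{small normalized entropy} if $\Ent(z_p)$ is bounded and the number of strands of $z_p$ is comparable to $p$.

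Such sequences were found by Hironaka and Kin \cite{HK06}, and Kin and Takasawa \cite{KT11} related them to the genus $0$ fibers of the magic manifold. Hirose and Kin then showed that the phenomenon is general.

\begin{theorem}[Hirose--Kin \cite{HK20}]\label{thm_A}
For every pseudo-Anosov braid $b$ with a fixed strand, some sequence $\{z_p\}_{p\ge1}$ of pseudo-Anosov braids with small normalized entropy satisfies $M_{z_p}\cong M_b$ for all $p$ and $\lim_{p\to\infty}\Ent(z_p)=\Ent(b)$.
\end{theorem}

Behind this lies their main theorem. Write $\mathcal C\subset H_2(M_b,\partial M_b;\R)$ for the fibered cone of $[F_b]$. For a primitive integral class $a\in\mathcal C$, write $F_a$ for its fiber and $\phi_a$ for its monodromy.

\begin{theorem}[Hirose--Kin \cite{HK20}]\label{thm_B}
To every pseudo-Anosov braid $b$ with a fixed strand one can associate a $2$-dimensional subcone $\mathcal C_0$ of $\mathcal C$, an integer $u\ge1$, and homeomorphisms $\widehat\omega_1,\dots,\widehat\omega_u$ of a surface $S_0$, so that the following hold for all primitive integral $a\in\mathcal C_0$.
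\begin{enumerate}
\item The genus of $F_a$ is $0$.
\item For some integer $m\ge1$, some periodic homeomorphism $\psi$ of $F_a$ and some embedding $h\colon S_0\hookrightarrow F_a$, the mapping class $\phi_a$ is conjugate to
\[
(\omega_1\psi)\cdots(\omega_u\psi)\,\psi^{m-1}.
\]
Here $\omega_j$ is reducible, has support $h(S_0)$, and equals $h\circ\widehat\omega_j\circ h^{-1}$ on $h(S_0)$.
\end{enumerate}
\end{theorem}

The only earlier proof of Theorem~\ref{thm_B} that we know is the original one. It introduces $i$-increasing braids, normalizes their spanning disks, and follows the effect of two kinds of disk twist on braids and on homology. It reaches the class $a$ by alternating these twists along a continued fraction, and it obtains the monodromy by induction on the length of the fraction.

We reach $a$ in one step. The axis and the fixed strand form a Hopf link, whose exterior is a thickened torus. The other strands form a torus link in which $u$ braid boxes have been inserted. We tilt the boxes until they are level for the linear function on the torus that represents $a$, and then read off the braid. The point to check is that the boxes do not collide, and this is an elementary fact about $\Z^2$ (Lemma~\ref{lem_stair}). No result of \cite{HK20} is used. The theorems of Thurston and Fried recalled in Section~\ref{sec_prelim} serve only to translate the outcome into statements about $\mathcal C$ and $\Ent$.

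Several ingredients are borrowed. The subcone and the shape of the braid words are those of \cite{HK20}. The description of annular braids by half twists and a rotation is in Kent and Peifer \cite{KP02}. Torus links with an inserted braid generalize the twisted torus knots of Dean \cite{Dean03}. Champanerkar, Futer, Kofman, Neumann and Purcell \cite[Definition~1.1, Lemma~3.2]{CFKNP11} place such links in a thickened torus and change its basis to get homeomorphic complements. The closest construction of monodromies is Hironaka's \cite{Hironaka12}. Starting from a map of bounded support, she cuts and reglues a product over a $\Z^2$-periodic family of segments in the plane, and shows that the composites of that map with suitable rotations lie along a segment in a fibered face. What we add is the staircase arrangement of the boxes, which puts the prescribed braid $b$ and the braids of all primitive classes in $\mathcal C_0$ into one continuous family of links.

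Section~\ref{sec_annular} states an explicit formula, Theorem~\ref{thm_formula}, and deduces Theorem~\ref{thm_B} from it. The formula is proved in Section~\ref{sec_proof}, and Theorem~\ref{thm_A} in Section~\ref{sec_sequences}. We do not revisit the applications in \cite{HK20} to symmetric braids and spin mapping class groups.

\section{Preliminaries}\label{sec_prelim}

\subsection{Braids and rotations}\label{sub_braids}

We regard braids as motions of points in $\C$ and compose them like maps, the right-hand factor first. For $N\ge2$ we base $B_{N+1}$ at the points $p_1,\dots,p_N,0$, where $p_i=\exp(2\pi\sqrt{-1}\,i/N)$ for $i\in\Z$. For $i<N$, the generator $\sigma_i$ is the counterclockwise half twist about the arc of the unit circle from $p_i$ to $p_{i+1}$. The last generator $\sigma_N$ is the counterclockwise half twist about the radius from $p_N$ to $0$.

Let $\rho_N\in B_{N+1}$ be the rotation of $\C$ through the angle $2\pi/N$. In terms of the generators,
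\[
\rho_N=\sigma_1\cdots\sigma_{N-1}\sigma_N^2 .
\]
(Its name in \cite{HK20} is $\rho_{N+1}$.) The full twist $\rho_N^N$ is central and has trivial mapping class. So neither conjugating $b$ nor multiplying it by a full twist changes the fibered manifold $(M_b,F_b)$.

For $2\le k\le N$ we identify $B_k$ with $\langle\sigma_1,\dots,\sigma_{k-1}\rangle\subset B_{N+1}$. Thus $\nu\in B_k$ moves $p_1,\dots,p_k$ inside a thin disk $U$ around the circular arc through these points. The conjugate $\rho_N^{j-1}\nu\rho_N^{1-j}$ is the same motion, performed on $p_j,\dots,p_{j+k-1}$ in a rotated copy of $U$.

\subsection{Fibered cones}

By Thurston \cite{Thurston98}, a mapping class is pseudo-Anosov exactly when the interior of its mapping torus is hyperbolic of finite volume. Let $M$ be such a mapping torus.

\begin{thm}[Thurston \cite{Thurston86}]\label{thm_Thurston}
There is a norm on $H_2(M,\partial M;\R)$, with polyhedral unit ball, such that every fiber $F$ of $M$ satisfies $\|[F]\|=-\chi(F)$. The class $[F]$ lies in the cone $\mathcal C$ over the interior of a top-dimensional face, called its fibered cone. Every primitive integral $a\in\mathcal C$ is the class of a connected fiber $F_a$, unique up to isotopy.
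\end{thm}

\begin{thm}[Fried \cite{Fried82}]\label{thm_Fried}
The function $a\mapsto\Ent(\phi_a)$ on primitive integral classes of $\mathcal C$ extends to a continuous function $\Ent\colon\mathcal C\to\R$ that is constant on rays.
\end{thm}

\section{Annular braids and Theorem~\ref{thm_formula}}\label{sec_annular}

\subsubsection*{A normal form}
Call a braid \emph{annular} if it is given by a motion in which the last point rests at $0$.

\begin{lem}\label{lem_form}
Let $k\ge2$, and let $b\in B_{k+1}$ have a fixed strand. After conjugation and multiplication by full twists,
\begin{equation}\label{eq_form}
b=(\nu_1\rho_k)\cdots(\nu_u\rho_k)\qquad\text{with } u\ge1 \text{ and } \nu_1,\dots,\nu_u\in B_k .
\end{equation}
\end{lem}

\begin{proof}
Conjugate $b$ so that its last strand is fixed, and translate the plane at each time so that this strand rests at $0$. In general position the other $k$ points have distinct arguments, except at finitely many times when two cyclically adjacent points pass each other. Each passing contributes a half twist $\rho_k^i\sigma_1^{\pm1}\rho_k^{-i}$, and a motion without passings contributes a power of $\rho_k$. Hence $b$ is a word in $\sigma_1^{\pm1}$ and $\rho_k^{\pm1}$, as is well known \cite{KP02}. Now replace every $\rho_k^{-1}$ by $\rho_k^{k-1}$, and append $\rho_k^k$ on the right.
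\end{proof}

\subsubsection*{The thickened torus}
Let $T^2=\R^2/\Z^2$ and $X=T^2\times[-1,1]$. View $\C\times\R/\Z$ as the complement of the braid axis, and embed $X$ in it by
\[
(s,t,r)\longmapsto\bigl(\exp(r+2\pi\sqrt{-1}\,s),\ t\bigr).
\]
So $s$ is the angle and $t$ is the time. Then $X$ is the exterior of the Hopf link formed by the axis and $\{0\}\times\R/\Z$. The moving points of an annular braid $b$ sweep out a link, which we may take to lie in the interior of $X$. We call it the \emph{trace} of $b$; it is well defined up to isotopy. The manifold $M_b$ is the exterior of the trace in $X$, and $t$ is the fibration with fiber $F_b$.

Denote by $(x,y)\in H_2(M_b,\partial M_b;\R)$ the Poincar\'e dual of $x\,dt+y\,ds$. In particular $(1,0)=[F_b]$. The forms $dt$ and $ds$ restrict to a basis of $H^1(T^2\times\{1\};\Z)$. Hence the classes $(x,y)$ form a plane, and $(x,y)$ is primitive integral exactly when $x$ and $y$ are coprime integers.

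\subsubsection*{The braids $b_{(x,y)}$}
Let $b$ be as in \eqref{eq_form}, and let $x\ge1$ and $y\ge0$ be coprime integers. Choose integers $x',y'$ with
\[
xy'-x'y=1,\qquad x'\ge0 .
\]
Then $y'\ge1$. Set
\begin{equation}\label{eq_Nm}
N=kx+uy,\qquad m=kx'+u(y'-1)+1\ \ge1,
\end{equation}
and define
\begin{equation}\label{eq_braid}
b_{(x,y)}=(\nu_1\rho_N)\cdots(\nu_u\rho_N)\,\rho_N^{m-1}\in B_{N+1}.
\end{equation}
Another choice of $(x',y')$ changes $m$ by a multiple of $N$, and so changes $b_{(x,y)}$ only by full twists.

\begin{thm}\label{thm_formula}
There is an orientation preserving homeomorphism $M_b\to M_{b_{(x,y)}}$ that takes the class $(x,y)$ to $[F_{b_{(x,y)}}]$.
\end{thm}

Here $b$ need not be pseudo-Anosov. We first derive the main theorem from this statement.

\begin{proof}[Proof of Theorem~\ref{thm_B}]
A pseudo-Anosov braid has at least three strands, so by Lemma~\ref{lem_form} we may assume \eqref{eq_form}. Put
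\[
\mathcal C_0=\{(x,y)\mid x>0,\ y>0\}.
\]
By Theorem~\ref{thm_formula}, each primitive integral class $a=(x,y)\in\mathcal C_0$ is the class of a fiber that is a sphere with $N+2$ holes. Hence $\|(x,y)\|=kx+uy$ for these classes and, by homogeneity and continuity, for all real $x,y\ge0$. The segment from $(1/k,0)$ to $(0,1/u)$ therefore lies on the unit sphere of the norm. It starts in the interior of the top-dimensional face that defines $\mathcal C$. So it lies in that face, and by convexity only its last point can be on the boundary of the face. This proves $\mathcal C_0\subset\mathcal C$ and (1).

For (2), identify $F_a$ with $F_{b_{(x,y)}}$, a round annulus with small congruent round holes at $p_1,\dots,p_N$. Let $\psi$ be its rotation through $2\pi/N$. Let $S_0$ be a disk with $k$ holes, and let $\widehat\omega_j$ be a homeomorphism of $S_0$ that represents $\nu_j$ and fixes the outer boundary pointwise. After a small perturbation, its support is all of $S_0$. These choices of $S_0$ and $\widehat\omega_j$ do not depend on $a$.

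Let $h$ be the standard identification of $S_0$ with $U\cap F_a$, where $U$ is the disk of Section~\ref{sub_braids}. Extend $h\circ\widehat\omega_j\circ h^{-1}$ by the identity to a homeomorphism $\omega_j$ of $F_a$. It preserves the curve $\partial U$, which has $k\ge2$ boundary components of $F_a$ on one side and $N-k+2\ge2$ on the other. So $\omega_j$ is reducible. Finally, $\omega_j$ and $\psi$ represent $\nu_j$ and $\rho_N$, so \eqref{eq_braid} is the required expression for $\phi_a$.
\end{proof}

\begin{rem}
The braids in the standard form of \cite[Section~4.3]{HK20} are the products $(w_1\sigma_k^2)\cdots(w_u\sigma_k^2)$ with $w_j\in B_k$. These are exactly the braids \eqref{eq_form}, with $w_j=\nu_j\sigma_1\cdots\sigma_{k-1}$. Since $ds$ measures linking with the last strand, $(0,1)$ is the class of the $E$-surface of \cite{HK20}. For such a braid we thus obtain the whole cone of \cite[Theorem~3.2]{HK20}, with the same $u$, $S_0$ and $\psi$.
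\end{rem}

\section{Proof of Theorem~\ref{thm_formula}}\label{sec_proof}

Fix $b$ as in \eqref{eq_form}.

\subsection{A staircase in the torus}

In this subsection $x\ge1$ and $y\ge0$ are \emph{real} parameters. Consider the linear functions
\[
\mu=ks-ut,\qquad f=ys+xt
\]
on the $(s,t)$-plane. Their determinant $kx+uy$ is positive, so $(\mu,f)$ is a coordinate system. The lines $\mu=i$, $i\in\Z$, project to a torus link
\[
\Lambda\subset T^2=T^2\times\{0\}\subset X
\]
and form its full preimage. Note that $\Lambda$ does not depend on $(x,y)$. The \emph{staircase} is the union of the disjoint open rectangles
\[
R_j=\Bigl\{\,j-\tfrac12<\mu<j+k-\tfrac12,\quad -\tfrac ju<f<-\tfrac{j-1}u\,\Bigr\},
\qquad j=1,\dots,u .
\]
The rectangle $R_j$ is crossed by the $k$ lines $\mu=j,\dots,j+k-1$; see Figure~\ref{fig_stair}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.75cm]
\foreach \n in {0,...,6}{
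  \draw[->] (\n,-3.4) -- (\n,0.5);
  \node at (\n,-3.8) {\small $\n$};
}
\foreach \n in {1,2,3}{
  \draw[fill=white] (\n-0.5,-\n) rectangle (\n+2.5,1-\n);
  \node at (\n+1,0.5-\n) {$\nu_{\n}$};
}
\node[left] at (-0.3,0) {\small $f=0$};
\node[left] at (-0.3,-3) {\small $f=-1$};
\node[left] at (-0.3,-3.85) {\small $\mu=$};
\end{tikzpicture}
\caption{The staircase in the coordinates $(\mu,f)$, for $k=u=3$.}
\label{fig_stair}
\end{figure}

\begin{lem}\label{lem_stair}
For all real $x\ge1$ and $y\ge0$, the projection $\R^2\to T^2$ is injective on the staircase.
\end{lem}

\begin{proof}
Suppose that $P\in R_i$, $Q\in R_j$ and $Q-P=(\alpha,\beta)\in\Z^2$ in the coordinates $(s,t)$. By symmetry we may assume $\alpha\ge0$. Comparing the values of $\mu$ and $f$ at $P$ and $Q$ gives
\[
|k\alpha-u\beta|<k+u,\qquad |y\alpha+x\beta|<1 .
\]
The first inequality rules out $\alpha\beta<0$. The second then gives $|\beta|\le|y\alpha+x\beta|<1$, so $\beta=0$. Now $f(Q)-f(P)=y\alpha\ge0$, which forces $j\le i$. Therefore
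\[
k\alpha=\mu(Q)-\mu(P)<\bigl(j+k-\tfrac12\bigr)-\bigl(i-\tfrac12\bigr)\le k .
\]
So $\alpha=0$ and $P=Q$.
\end{proof}

Thus the boxes $R_j\times(-1,1)$ embed disjointly in $X$, and each meets $\Lambda$ in $k$ parallel arcs. Replace the arcs in the $j$th box by the braid $\nu_j$, taking $f$ as time and $(\mu,-r)$ as coordinates in the plane of motion. In these coordinates we use one and the same smooth representative of $\nu_j$ for all $(x,y)$, straight near its ends. Call the resulting link $L(x,y)\subset X$.

As $(x,y)$ varies, the boxes move smoothly along the fixed lines $\mu=\text{constant}$ and carry their braids with them. By Lemma~\ref{lem_stair} they stay embedded and disjoint. So $L(x,y)$ is a smooth family of links over the convex set $\{x\ge1,\ y\ge0\}$, and by isotopy extension
\begin{equation}\label{eq_isotopy}
L(x,y)\text{ is ambient isotopic to }L(1,0)\text{ in }X .
\end{equation}

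\subsection{Reading off the braid}

Now let $x,y,x',y'$ be integers as in Section~\ref{sec_annular}, and put $g=y's+x't$. Since $xy'-x'y=1$, the map
\[
G\colon X\to X,\qquad G(s,t,r)=(g,f,r)
\]
is an orientation preserving diffeomorphism.

\begin{lem}\label{lem_read}
The link $G(L(x,y))$ is the trace of $b_{(x,y)}$.
\end{lem}

\begin{proof}
We must read $L(x,y)$ with $g$ as the angle and $f\in[-1,0]$ as the time. Put $\ell=kx'+uy'=u+m-1$ and $\rho=\rho_N$. From $xy'-x'y=1$ we get
\[
\mu=Ng-\ell f .
\]
So the position in $\C$ of a point of the link is
\[
\exp(r+2\pi\sqrt{-1}\,g)=\exp(2\pi\sqrt{-1}\,\ell f/N)\cdot w,
\qquad w=\exp(r+2\pi\sqrt{-1}\,\mu/N).
\]
In other words, $w$ is the coordinate of a frame that turns through $2\pi\ell/N$ and agrees with the fixed frame at the final time $f=0$.

In the turning frame, the line $\mu=i$ is a point at rest at $p_i$. During the time interval of $R_j$, the points $p_j,\dots,p_{j+k-1}$ perform $\nu_j$ and the others do not move. The interval of $R_u$ comes first and that of $R_1$ last. So the motion $W(f)$ seen in this frame is the braid
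\[
W=\nu_1\,(\rho\nu_2\rho^{-1})\cdots(\rho^{u-1}\nu_u\rho^{1-u}).
\]
The motion in the fixed frame is the diagonal of the square of configurations
\[
\exp(2\pi\sqrt{-1}\,\ell f_1/N)\cdot W(f_2),\qquad (f_1,f_2)\in[-1,0]^2 .
\]
The diagonal is homotopic to the side $f_2=-1$ followed by the side $f_1=0$, that is, to $\rho^{\ell}$ followed by $W$. The braid is therefore
\[
W\rho^{\ell}=(\nu_1\rho)\cdots(\nu_u\rho)\,\rho^{\ell-u}=b_{(x,y)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_formula}]
For $(x,y)=(1,0)$ and $(x',y')=(0,1)$ we have $G=\mathrm{id}$, $N=k$ and $m=1$. In this case Lemma~\ref{lem_read} says that $L(1,0)$ is the trace of $b$.

For general $(x,y)$, by \eqref{eq_isotopy} there is a diffeomorphism $H$ of $X$, isotopic to the identity, that takes $L(1,0)$ to $L(x,y)$. By Lemma~\ref{lem_read}, $G\circ H$ takes the trace of $b$ to the trace of $b_{(x,y)}$. It therefore restricts to an orientation preserving homeomorphism $M_b\to M_{b_{(x,y)}}$. Since $H$ acts trivially on $H^1(X)$,
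\[
(G\circ H)^*[dt]=[df]=[x\,dt+y\,ds].
\]
Dually, the homeomorphism takes $(x,y)$ to $[F_{b_{(x,y)}}]$.
\end{proof}

\section{Explicit sequences with small normalized entropy}\label{sec_sequences}

\begin{proof}[Proof of Theorem~\ref{thm_A}]
By Lemma~\ref{lem_form} we may assume \eqref{eq_form}. For $p\ge1$ take $(x,y)=(p,1)$ and $(x',y')=(p-1,1)$. This gives
\[
z_p=b_{(p,1)}=(\nu_1\rho_N)\cdots(\nu_u\rho_N)\,\rho_N^{k(p-1)},\qquad N=kp+u,
\]
a braid with $kp+u+1$ strands. By Theorem~\ref{thm_formula}, $M_{z_p}\cong M_b$. This manifold is hyperbolic, so $z_p$ is pseudo-Anosov. Its fiber has class $(p,1)\in\mathcal C_0\subset\mathcal C$, and Theorem~\ref{thm_Fried} gives
\[
\Ent(z_p)=\Ent\bigl((1,1/p)\bigr)\longrightarrow\Ent\bigl((1,0)\bigr)=\Ent(b).
\]
In particular $\Ent(z_p)$ is bounded.
\end{proof}

We close by comparing \eqref{eq_Nm} with two known cases.

\begin{ex}
(1) In \cite[Section~4.2]{HK20} the class $(5,14)$ is reached by three successive powers of disk twists. Here we take $(x',y')=(1,3)$ and find directly
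\[
b_{(5,14)}=(\nu_1\rho_N)\cdots(\nu_u\rho_N)\,\rho_N^{k+2u},\qquad N=5k+14u .
\]

(2) Let $k=2$, $u=1$ and $\nu_1=\sigma_1^{-2}$. Then $b=\sigma_1^{-1}\sigma_2^2$, and $M_b$ is the magic manifold. We obtain
\[
b_{(x,y)}=\sigma_1^{-2}(\sigma_1\cdots\sigma_{N-1}\sigma_N^2)^m,\qquad N=2x+y,\quad m=2x'+y' .
\]
Reading this word backwards and replacing each $\sigma_i$ by $\sigma_{N+1-i}$ gives the braid $T_{N+1,m}$ of Kin and Takasawa \cite{KT11}.
\end{ex}

\end{document}
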